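\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,fullpage}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uv}{\underline{v}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]

\title{Optimal control of branching diffusion processes:\\ measurable data, explosion and the limits of the branching property}
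\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the expected product of individual costs, valued in $[0,1]$, in a controlled branching diffusion. In the filtration of the driving noise, we prove that the value function has the branching property for arbitrary Borel costs, arbitrary offspring distributions and locally bounded branching rates, even if the population explodes. For continuous data, in any filtration, the value function is the largest viscosity solution of the Hamilton-Jacobi-Bellman equation. We show that uniqueness for all costs is equivalent to a uniform non-explosion property, for which we give an integral test. Finally, the branching property can fail for Lipschitz costs valued in $[0,1+\eps]$ or $[-\eps,1]$, and for discontinuous costs in a larger filtration.
\end{abstract}

\noindent{\bf Keywords.} Stochastic control, branching diffusion process, branching property, explosion, Hamilton-Jacobi-Bellman equation, viscosity solution.

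\medskip
\noindent{\bf MSC 2020.} Primary 93E20, 60J80; secondary 49L20, 49L25, 60J60.

\section{Introduction}

The link between branching diffusions and semilinear equations goes back to Skorohod~\cite{Sk} and to Ikeda, Nagasawa and Watanabe~\cite{INW}. Their theory needs very little regularity. Distinct families are independent, so the expectation of a product over the particles factorizes. The resulting function of one particle solves an integral equation, and uniqueness for this equation is governed by explosion (see also Savits~\cite{Sa}). When reproduction does not depend on position, explosion is decided by the integral test of Dynkin and Harris~\cite[Ch.~V]{Ha}.

Under control, independence is lost, since the action applied to a particle may depend on the whole population. After the works of \"Ust\"unel~\cite{Us} and Nisio~\cite{Ni}, Claisse~\cite[Thm.~2.2]{Cl} proved that the value function of a multiplicative cost nevertheless factorizes, and that it is the unique viscosity solution of a Hamilton-Jacobi-Bellman (HJB) equation. He assumes bounded dynamics, a bounded branching rate, a uniformly bounded mean number of offspring and uniformly continuous data. Later works treat optimal stopping (Kharroubi and Ocello~\cite{KO}) and interacting particles with general costs (Ocello~\cite{O1,O2}). They keep bounded rates and continuous costs, and impose higher moments on the offspring distribution. In discrete time and with finitely many types, reductions to a single individual are known in the theory of branching Markov decision processes~\cite{Pl,ESY}.

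In this paper we determine how far Claisse's theorem extends. We show that the factorization needs neither continuity of the reproduction and cost parameters nor any moment condition. We characterize the value function without excluding explosion, and we replace the moment condition by a condition that is necessary and sufficient for uniqueness. One might hope to drop the bound $1$ on the individual cost as well. We prove that this is impossible, even for bounded Lipschitz data.

In~\cite{Cl} the factorization is deduced from smooth solutions of approximating equations. We prove it first, from an inequality for two arbitrary bounded functionals of two independent noises (Proposition~\ref{prop:product}). The idea behind this inequality comes from the optional decomposition of El Karoui and Quenez~\cite{EQ} and Kramkov~\cite{Kr}: a process that remains a submartingale however one noise is distorted is a martingale driven by the other noise plus an increasing process. We then argue by induction on generations, as~\cite{INW} do without control. The selection arguments are those of Strauch~\cite{St} and of Bertsekas and Shreve~\cite{BS}.

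Section~\ref{sec:form} describes the problem and states the results. The branching property is proved in Section~\ref{sec:prop}. Section~\ref{sec:dp} deals with dynamic programming for measurable data, and Section~\ref{sec:hjb} with the HJB equation. The counterexamples are in Section~\ref{sec:ex}.

\section{Formulation of the problem}\label{sec:form}

\subsection{Controlled branching diffusions}

We use the model of~\cite{Cl}. Fix a horizon $T>0$ and a Polish space $A$ of actions. The drift $b$, the diffusion coefficient $\sigma$, the branching rate $\gamma\ge0$ and the offspring distribution $(p_k)_{k\in\N}$ are Borel functions on $\R^d\times A$. The following assumption is in force throughout.

\begin{assumption}\label{hyp:pop}
{\rm(i)} The maps $b(\cdot,a):\R^d\to\R^d$ and $\sigma(\cdot,a):\R^d\to\R^{d\times m}$ are Lipschitz uniformly in $a$, and $b(0,\cdot)$, $\sigma(0,\cdot)$ are bounded.

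{\rm(ii)} The rate $\gamma$ is bounded on $D\times A$ for every compact $D\subset\R^d$.
\end{assumption}

Let $\Ic$ be the set of finite words over $\N=\{0,1,\dots\}$. A \emph{setup} is a probability space with a filtration $\F=(\Fc_s)$ satisfying the usual conditions, together with an adapted family $\omega=(\omega^i)_{i\in\Ic}$, $\omega^i=(B^i,Q^i)$, called the \emph{noise}. The $B^i$ are $m$-dimensional Brownian motions and the $Q^i$ are Poisson random measures on $[0,T]\times\R_+$ with Lebesgue intensity. They are all independent, and the increments of $\omega$ after $s$ are independent of $\Fc_s$. The setup is \emph{natural} if $\F$ is the augmented filtration of $\omega$. A \emph{control} is a family $\alpha=(\alpha^i)_{i\in\Ic}$ of $A$-valued predictable processes.

An initial state is a measure $\mu=\sum_{i\in V}\delta_{(i,x^i)}$, where $V\subset\Ic$ is finite and no element of $V$ is an ancestor of another. Given $(t,\mu,\alpha)$, we construct the population generation by generation. Generation $\Tc_0=V$ is born at time $t$ at the points $x^i$. A particle $i$ born at time $\beta_i$ at the point $\chi_i$ follows
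\[
X^i_s=\chi_i+\int_{\beta_i}^s b(X^i_r,\alpha^i_r)\,dr+\int_{\beta_i}^s\sigma(X^i_r,\alpha^i_r)\,dB^i_r,\qquad \beta_i\le s\le T.
\]
It dies at the first time $\tau_i\in(\beta_i,T]$ at which $Q^i$ has an atom $(s,\zeta)$ with $\zeta<\gamma(X^i_s,\alpha^i_s)$. Its number of children $K_i$ is the integer $k$ such that $\zeta\in I_k(X^i_s,\alpha^i_s)$, where
\[
I_k=\Big[\gamma\sum_{l<k}p_l,\ \gamma\sum_{l\le k}p_l\Big).
\]
The children $i0,\dots,i(K_i-1)$ are born at $(\tau_i,X^i_{\tau_i})$. If there is no such atom, we put $\tau_i=\infty$ and $K_i=0$. For convenience, $X^i$ is defined up to $T$ even if $i$ dies earlier.

The children of $\Tc_n$ form $\Tc_{n+1}$, so that every generation is finite. We say that the population \emph{explodes} if $\Tc=\bigcup_n\Tc_n$ is infinite. A control is \emph{decentralized} if, during the life of each particle $i$, $\alpha^i$ depends only on time, on $(\beta_i,\chi_i)$ and on $\omega^i$.

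\subsection{A finite horizon problem}

Let $g:\R^d\to[0,1]$ and $c:\R^d\times A\to\R_+$ be Borel. The costs of a particle and of the population are
\[
h_i=\exp\Big(-\int_{\beta_i}^{\tau_i\wedge T}c(X^i_s,\alpha^i_s)\,ds\Big)\big(g(X^i_T)\one_{\tau_i=\infty}+\one_{\tau_i\le T}\big),\qquad \xi=\prod_{i\in\Tc}h_i.
\]
The product is well defined because $0\le h_i\le1$. Without explosion, it is the cost of~\cite{Cl}. The value functions are
\[
\bar v(t,\mu)=\inf_\alpha\E[\xi],\qquad v(t,x)=\bar v(t,\delta_{(\emptyset,x)}).
\]
We write $v_\circ(t,x)$ for the value obtained when $\xi$ is replaced by $\xi_\circ=\xi\one_{\{\Tc\text{ finite}\}}$.

Let $\Uc$ be the set of functions $w:[0,T]\times\R^d\to[0,1]$ that are lower semianalytic, which means that the sets $\{w<r\}$ are analytic. It contains the Borel functions, and its elements are universally measurable. For $w\in\Uc$, define in the natural setup, starting from $(t,\delta_{(\emptyset,x)})$,
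\begin{equation}\label{eq:S}
Sw(t,x)=\inf_\alpha\E\Big[h_\emptyset\,w\big(\tau_\emptyset,X^\emptyset_{\tau_\emptyset}\big)^{K_\emptyset}\Big],
\end{equation}
where the last factor is $1$ if $K_\emptyset=0$. This is a control problem for a single particle. The operator $S$ is monotone, and we shall see that it maps $\Uc$ into itself.

\subsection{Main results}

\begin{theorem}\label{th:borel}
In the natural setup, the following statements hold.

{\rm(i)} For all $t$ and $\mu=\sum_{i\in V}\delta_{(i,x^i)}$,
\begin{equation}\label{eq:branching}
\bar v(t,\mu)=\prod_{i\in V}v(t,x^i).
\end{equation}
The value is unchanged if only decentralized controls are allowed.

{\rm(ii)} The function $v$ is the decreasing limit of $S^n1$. It is the largest solution in $\Uc$ of the Bellman equation $u=Su$, and $v_\circ$ is the smallest.

{\rm(iii)} The Bellman equation has a unique solution for every $(g,c)$ if and only if explosion has probability zero for every starting point $(t,x)$ and every control.
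\end{theorem}

To state the differential counterpart, put
\[
f(x,a,r)=\gamma(x,a)\sum_{k\ge0}p_k(x,a)r^k,\qquad \Lc^au=\tfrac12\mathrm{tr}\big(\sigma\sigma^*(x,a)D^2_xu\big)+b(x,a)\cdot D_xu.
\]
The HJB equation is
\begin{equation}\label{eq:hjb}
\partial_tu+\inf_{a\in A}\big\{\Lc^au+f(x,a,u)-(\gamma+c)(x,a)\,u\big\}=0\ \text{ on }[0,T)\times\R^d,\qquad u(T,\cdot)=g.
\end{equation}
Sub- and supersolutions are understood in the viscosity sense and take values in $[0,1]$. A subsolution is upper semicontinuous and satisfies $u(T,\cdot)\le g$. A supersolution is lower semicontinuous and satisfies $u(T,\cdot)\ge g$. A function $u$ is a solution if its upper envelope $u^*$ is a subsolution and its lower envelope $u_*$ is a supersolution.

\begin{assumption}\label{hyp:cont}
The map $g$ is continuous. For every compact $D\subset\R^d$:

{\rm(i)} $c$ is bounded on $D\times A$;

{\rm(ii)} each of the maps $\gamma,c,p_0,p_1,\dots$ is uniformly continuous in $x\in D$, uniformly in $a$;

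{\rm(iii)} $\sup_{D\times A}\gamma\sum_{k\ge n}p_k\to0$ as $n\to\infty$.
\end{assumption}

This makes $f$ continuous in $(x,r)\in\R^d\times[0,1]$, uniformly in $a$, so that the Hamiltonian is continuous. The hypotheses of~\cite{Cl} imply (ii) and (iii). Condition (i) is implicit there, since without it the Hamiltonian is infinite. Finally, in the natural setup and starting from $(t,\delta_{(\emptyset,x)})$, let
\[
\pi_n(t,x)=\sup_\alpha\P(\Tc_n\ne\emptyset).
\]

\begin{theorem}\label{th:hjb}
Let Assumption~\ref{hyp:cont} hold.

{\rm(i)} The function $\bar v$ is the same in every setup and satisfies~\eqref{eq:branching}. The function $v$ is upper semicontinuous and is the largest solution of~\eqref{eq:hjb}.

{\rm(ii)} The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\pi_n(t,x)\to0$ for every $(t,x)$;
\item[\rm(b)] for all $(g,c)$ satisfying Assumption~\ref{hyp:cont}, every subsolution of~\eqref{eq:hjb} lies below every supersolution;
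\item[\rm(c)] for $g=1$ and $c=0$, the constant $1$ is the only solution of~\eqref{eq:hjb}.
\end{itemize}
If they hold, $v$ is continuous and is the unique solution of~\eqref{eq:hjb}.
\end{theorem}

Condition (a) can be tested by means of
\[
\Phi(\delta)=\sup_{x,a}\ \gamma(x,a)\sum_{k\ge0}p_k(x,a)\big(1-(1-\delta)^k\big),\qquad 0\le\delta\le1.
\]

\begin{corollary}\label{cor:test}
{\rm(i)} If $\int_0^1d\delta/\Phi(\delta)=\infty$, then {\rm(a)} holds.

{\rm(ii)} Let Assumption~\ref{hyp:cont} hold, with $\gamma$ and $(p_k)$ independent of $x$. If $\int_0^1d\delta/\Phi(\delta)<\infty$, then~\eqref{eq:hjb} has two classical solutions for $g=1$, $c=0$, and the population explodes with positive probability under some control.

{\rm(iii)} If $\gamma$ is bounded and $\sup g<1$, the Bellman equation has a unique solution, whatever the offspring distribution. Under Assumption~\ref{hyp:cont}, so does~\eqref{eq:hjb}.
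\end{corollary}

If $\gamma\le\bar\gamma$ and $\sum_kkp_k\le M$, then $\Phi(\delta)\le\bar\gamma M\delta$, and we recover~\cite[Thm.~2.2]{Cl}. The test also allows infinite means: if $\gamma\sum_{k\ge n}p_k\le C/n$ for $n\ge1$, then $\Phi(\delta)=O(\delta\log(1/\delta))$ near $0$. Part (iii) covers the minimization of the extinction probability, which is the case $g=0$.

It is not enough to test constant actions one at a time. Take $A=\{2,3,\dots\}$, $\gamma=1$ and $p_a(a)=a^{-1/2}=1-p_1(a)$. Each action has a bounded number of offspring, but $\Phi(\delta)\ge C\sqrt\delta$ for some $C>0$, so that some control causes explosion.

Our last result shows that the restrictions on the range of $g$ and on the filtration cannot be removed.

\begin{proposition}\label{prop:ex}
Let $\eps>0$. In each of the following cases, \eqref{eq:branching} fails for some model with $A$ finite, $c=0$, bounded Lipschitz $b,\sigma,\gamma$, and a fixed offspring distribution of finite mean:

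{\rm(i)} the setup is natural and $g$ is Lipschitz with values in $[0,1+\eps]$;

{\rm(ii)} the setup is natural and $g$ is Lipschitz with values in $[-\eps,1]$;

{\rm(iii)} the setup is not natural and $g$ is the indicator function of an open set.
\end{proposition}

\section{Some properties of controlled branching diffusions}\label{sec:prop}

In this section and the next, the setup is natural and is realized on the canonical space of the noise. Let $\Pc$ be the predictable $\sigma$-field of the uncompleted filtration. Every control has a $\Pc$-measurable version. Changing a control on a $ds\otimes\P$-null set does not change the population, almost surely.

\subsection{Dependence on parameters}

We use the following standard conditioning principle; compare~\cite{CTT}.

\begin{lemma}\label{lem:sub}
Let $U$ be a random variable with values in a Polish space $\mathsf U$, independent of the noise. Let $(t(u),\mu(u))$ be Borel in $u$, and let $\mathsf a(u,s,\omega)\in A^\Ic$ be $\mathcal B(\mathsf U)\otimes\Pc$-measurable. Then the law of the marked tree $(\beta_i,\chi_i,h_i)_{i\in\Tc}$ generated by $(t(u),\mu(u),\mathsf a(u,\cdot))$ is Borel in $u$. It is the conditional law, given $U=u$, of the marked tree generated by $(t(U),\mu(U),\mathsf a(U,\cdot))$.
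\end{lemma}

\begin{proof}
Stochastic integrals depending measurably on a parameter have jointly measurable versions~\cite{SY}. Substituting $U$ for the parameter commutes with stochastic integration: this is clear for elementary integrands and extends by density. By Picard iteration, both facts carry over to $X^i$. The variables $\tau_i,K_i,h_i$ are defined pathwise from $X^i,\alpha^i,Q^i$. We conclude by induction on the generation.
\end{proof}

We call \emph{criterion} a variable $\eta=\prod_{i\in V}\eta^{(i)}$, where $\eta^{(i)}$ is a fixed $[0,1]$-valued Borel function of the marked tree descending from $i$, relabelled so that its root is $\emptyset$. Both $\xi$ and $\xi_\circ$ are criteria. We denote the corresponding value functions by $\bar v_\eta$ and $v_\eta$.

By Lemma~\ref{lem:sub}, independent randomization does not lower $\bar v_\eta$. Taking for $U$ the noises that do not drive the population, we also see that it suffices to use controls depending on the noises of $V$ and of its descendants. In particular, $\bar v_\eta(t,\delta_{(i,x)})=v_\eta(t,x)$ for every label $i$. In the same way, it suffices in~\eqref{eq:S} to use controls depending on $\omega^\emptyset$.

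Controls can be indexed by a Polish space. Let $\iota$ be a Borel embedding of $A^\Ic$ into $[0,1]$, and let $(\phi_n)$ be a dense sequence in $L^1(\Pc,ds\otimes\P)$. For $\kappa\in\N^\N$, put $\mathsf e(\kappa,\cdot)=\iota^{-1}(\limsup_n\phi_{\kappa_n})$, with a fixed default value where this is undefined. The map $\mathsf e$ is jointly measurable, and every control agrees almost everywhere with some $\mathsf e(\kappa,\cdot)$. The same construction gives a family $\mathsf e_0(\kappa,s,\omega^\emptyset)$ for the controls of one particle.

We recall three facts from~\cite[Props.~7.47, 7.48, 7.50]{BS}. Integration against a Borel kernel preserves lower semianalyticity. So does a partial infimum over a Polish space. Such an infimum, when finite, has universally measurable $\eps$-minimizers. Together with Lemma~\ref{lem:sub}, they show that $v_\eta\in\Uc$, that $S\Uc\subset\Uc$, and that~\eqref{eq:S} has universally measurable $\eps$-minimizers $(t,x)\mapsto\kappa(t,x)$.

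\subsection{A product inequality}

Split $\Ic$ into two groups $\Ic_1,\Ic_2$. For $j\in\{1,2\}$, write $j'=3-j$ and let $(\Fc^j_s)$ be the augmented filtration of the noises of group $j$. Let $\G^j$ be the filtration $\Gc^j_s=\Fc_s\vee\Fc^{j'}_T$, in which the other group is known in advance.

A \emph{$j$-density} is a product $L=\ell_0\cdots\ell_{N-1}$, associated with a grid $0=s_0<\dots<s_N=T$, such that
\[
\ell_k\ge0\ \text{ is }\ \Fc_{s_k}\vee\Fc^{j'}_{s_{k+1}}\text{-measurable},\qquad \E[\ell_k\mid\Fc_{s_k}]=1.
\]
Thus $L$ distorts only the noise of group $j'$. Let $m_j(\eta)$ be the infimum of $\E[L\eta]$ over all $j$-densities.

\begin{proposition}\label{prop:product}
For all $\Fc_T$-measurable variables $\eta_1,\eta_2$ with values in $[0,1]$,
\[
\E[\eta_1\eta_2]\ge m_1(\eta_1)\,m_2(\eta_2).
\]
\end{proposition}

\begin{proof}
\textsl{First step.} Fix $j$. We construct a c\`adl\`ag, $\F$-adapted, $[0,1]$-valued $\G^j$-submartingale $Y=Y^j$ with $Y_T=\eta_j$ and $Y_0\ge m_j(\eta_j)$.

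On the grid $s_k=k2^{-n}T$, put $Y^{(n)}_T=\eta_j$. Going backwards, let $Y^{(n)}_{s_k}$ be the essentially largest $\Fc_{s_k}$-measurable minorant of
\[
Z_k=\E\big[Y^{(n)}_{s_{k+1}}\mid\Gc^j_{s_k}\big].
\]
By independence of increments, $Z_k$ is $\Fc_{s_k}\vee\Fc^{j'}_{s_{k+1}}$-measurable. For $\eps>0$, let $F_k=\{Z_k\le Y^{(n)}_{s_k}+\eps\}$. Then $\P(F_k\mid\Fc_{s_k})>0$ almost surely, for otherwise we could increase the minorant by $\eps$ where this probability vanishes. With $\ell_k=\one_{F_k}/\P(F_k\mid\Fc_{s_k})$, we get
\[
\E\big[\ell_kY^{(n)}_{s_{k+1}}\mid\Fc_{s_k}\big]=\E[\ell_kZ_k\mid\Fc_{s_k}]\le Y^{(n)}_{s_k}+\eps.
\]
Iterating gives $\E[L\eta_j]\le Y^{(n)}_0+2^n\eps$. Since $\eps$ is arbitrary, $Y^{(n)}_0\ge m_j(\eta_j)$.

By backward induction, $Y^{(n)}$ is the largest $\F$-adapted $\G^j$-submartingale on its grid with terminal value $\eta_j$. Hence $Y^{(n)}_s$ decreases with $n$ for each dyadic time $s$. The limit is an $\F$-adapted $\G^j$-submartingale indexed by these times. Let $Y$ be its right limit on $[0,T)$, and put $Y_T=\eta_j$. Both filtrations are right-continuous, and passing to the right limit does not decrease a submartingale. So $Y$ has the required properties.

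\textsl{Second step.} We use the martingale representation theorem in the following form (see~\cite[Sec.~III.4]{JS}). In the augmented filtration generated by independent Brownian motions, Poisson measures and an independent initial $\sigma$-field, every square integrable martingale null at $0$ is a sum of stochastic integrals with respect to the Brownian motions and the compensated Poisson measures. This applies to $\F$, and to $\G^j$ with the noises of group $j$ alone.

The process $Y$ is a bounded submartingale in both filtrations, so its two Doob--Meyer decompositions have square integrable martingale parts. Let $\hat M$ be the martingale part in $\G^j$. In the representation of the martingale part in $\F$, let $M$ be the sum of the integrals with respect to the noises of group $j$. Then $M$ is also a $\G^j$-martingale.

Let $i\in\Ic_j$. Quadratic covariation does not depend on the filtration, so that
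\[
[\hat M,B^i]=[Y,B^i]=[M,B^i].
\]
The atoms of $Q^i$ occur at times that are totally inaccessible in both filtrations, and no other Poisson measure has an atom at these times. Hence $\Delta\hat M=\Delta Y=\Delta M$ at these times. It follows that all the integrands in the $\G^j$-representation of $\hat M-M$ vanish, and $\hat M=M$. We have shown that
\[
Y^j=Y^j_0+M^j+C^j,
\]
where $M^j$ is a square integrable $\F$-martingale driven by group $j$, and $C^j$ is nondecreasing and $\F$-adapted.

\textsl{Third step.} The martingales $M^1$ and $M^2$ have orthogonal continuous parts and no common jump. Write $C^{j,c}$ for the continuous part of $C^j$. Integration by parts in $\F$ gives
\begin{align*}
\eta_1\eta_2-Y^1_0Y^2_0={}&\int_0^T\big(Y^1_{s-}\,dM^2_s+Y^2_{s-}\,dM^1_s\big)+\int_0^T\big(Y^1_{s-}\,dC^{2,c}_s+Y^2_{s-}\,dC^{1,c}_s\big)\\
&+\sum_{0<s\le T}\big(Y^1_{s-}\Delta C^2_s+Y^2_{s-}\Delta C^1_s+\Delta Y^1_s\Delta Y^2_s\big).
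\end{align*}
The first integral has mean zero and the second is nonnegative. If $\Delta M^1_s=0$, then $\Delta Y^1_s=\Delta C^1_s$, and the term of index $s$ in the sum equals $Y^1_{s-}\Delta C^2_s+Y^2_s\Delta C^1_s\ge0$. Otherwise $\Delta M^2_s=0$, and the symmetric argument applies. Taking expectations concludes the proof.
\end{proof}

\subsection{The branching property}

\begin{proposition}\label{prop:branch}
For every criterion $\eta$, we have $\bar v_\eta(t,\mu)=\prod_{i\in V}v_\eta(t,x^i)$.
\end{proposition}

\begin{proof}
By induction on $|V|$, it is enough to prove that $\bar v_\eta(t,\mu)=\bar v_\eta(t,\mu_1)\bar v_\eta(t,\mu_2)$ when $\mu=\mu_1+\mu_2$. Let $\Ic_1$ consist of the labels of $\mu_1$ and their descendants, and let $\Ic_2$ be its complement. Then $\eta=\eta_1\eta_2$, where $\eta_j$ is the criterion of the population issued from $\mu_j$.

Nearly optimal controls for $\mu_j$ can be chosen to depend on group $j$ only. They make $\eta_1$ and $\eta_2$ independent, which proves the inequality $\le$.

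For the converse, fix a $\Pc$-measurable control $\alpha$ and a $1$-density $L$. Under $L\cdot\P$, and conditionally on $\Fc_{s_k}$, the increments of the two groups on $(s_k,s_{k+1}]$ are independent, and those of group $1$ have their original law. Consider a space carrying the noise of group $1$ and independent uniform variables $U=(U_0,\dots,U_{N-1})$. Any probability kernel with values in a Polish space can be sampled by a Borel function of its argument and of a uniform variable~\cite[Lem.~3.22]{Ka}. We can therefore generate the increments of group $2$ on $(s_k,s_{k+1}]$ as a Borel function of $U_k$ and of both paths up to $s_k$, in such a way that the resulting pair has law $L\cdot\P$.

Evaluated along this pair, $\alpha$ becomes a predictable functional of the noise of group $1$, depending on the independent parameter $U$. The $B^i$, $i\in\Ic_1$, remain Brownian motions in all the filtrations involved. Since $L\cdot\P\ll\P$, the stochastic integrals with respect to them are unchanged. So $\eta_1$, evaluated along the pair, is the criterion of the population issued from $\mu_1$ under this new control. Lemma~\ref{lem:sub} gives $\E[L\eta_1]\ge\bar v_\eta(t,\mu_1)$.

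Thus $m_1(\eta_1)\ge\bar v_\eta(t,\mu_1)$, and likewise $m_2(\eta_2)\ge\bar v_\eta(t,\mu_2)$. Proposition~\ref{prop:product} yields the inequality $\ge$.
\end{proof}

\section{Dynamic programming: the measurable case}\label{sec:dp}

\subsection{Induction on generations}

Throughout this subsection the initial state is $(t,\delta_{(\emptyset,x)})$. For $w\in\Uc$, put
\[
\xi_n[w]=\prod_{i\in\Tc_0\cup\dots\cup\Tc_{n-1}}h_i\ \prod_{i\in\Tc_n}w(\beta_i,\chi_i).
\]
For the constants $0$ and $1$, this formula defines criteria, and
\begin{equation}\label{eq:trunc}
\xi_n[1]\downarrow\xi,\qquad \xi_n[0]\uparrow\xi_\circ,\qquad 0\le\xi_n[1]-\xi_n[0]\le\one_{\Tc_n\ne\emptyset}.
\end{equation}

\begin{lemma}\label{lem:lower}
For $w\in\{0,1\}$ and $n\ge0$, we have $v_{\xi_{n+1}[w]}\ge Sv_{\xi_n[w]}$. Moreover, $v_\circ\ge Sv_\circ$.
\end{lemma}

\begin{proof}
Fix a $\Pc$-measurable control and put $\tau=\tau_\emptyset\wedge T$. On an extension of the space, let $\omega'$ coincide with an independent copy of the noise up to $\tau$ and have the increments of $\omega$ after $\tau$. By the strong Markov property, $\omega'$ is a noise independent of
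\[
U=(\tau,\omega_{\cdot\wedge\tau},X^\emptyset_\tau,K_\emptyset,h_\emptyset).
\]
After $\tau$, the control is a predictable functional of $\omega'$ with parameter $U$. Also, $\xi_{n+1}[w]$ is $h_\emptyset$ times the criterion $\xi_n[w]$ of the population issued from the $K_\emptyset$ children. Lemma~\ref{lem:sub} and Proposition~\ref{prop:branch} give
\[
\E\big[\xi_{n+1}[w]\mid U\big]\ge h_\emptyset\,v_{\xi_n[w]}(\tau,X^\emptyset_\tau)^{K_\emptyset}.
\]
It remains to take expectations. The same argument applies to $\xi_\circ$, which is $h_\emptyset$ times the criterion $\xi_\circ$ of the children.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $N\le\infty$, and let $u_n\in\Uc$ satisfy $u_n\ge Su_{n+1}$ for $n<N$. For every $\eps>0$, there is a decentralized control such that $\E[\xi_n[u_n]]\le u_0(t,x)+\eps$ for all integers $n\le N$.
\end{lemma}

\begin{proof}
Choose $\eps_i>0$ with $\sum_{i\in\Ic}\eps_i=\eps$. Let $\Hc_n$ be generated by the $\omega^i$ with $i$ of length $|i|<n$. Suppose that the controls of these labels have been chosen so that their costs, the set $\Tc_n$ and its birth data are $\Hc_n$-measurable.

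For $|i|=n$, let $\kappa_i$ be a universally measurable $\eps_i$-minimizer for $Su_{n+1}$. Modify it on a null set for the law of $(\beta_i,\chi_i)$, so that it becomes Borel. If $i$ is born, put
\[
\alpha^i_s=\mathsf e_0\big(\kappa_i(\beta_i,\chi_i),s,\omega^i\big),\qquad s>\beta_i,
\]
and use a fixed action otherwise. The noises $\omega^i$, $|i|=n$, are independent of each other and of $\Hc_n$. Lemma~\ref{lem:sub} therefore gives
\begin{align*}
\E\big[\xi_{n+1}[u_{n+1}]\mid\Hc_n\big]&\le\prod_{i\in\Tc_0\cup\dots\cup\Tc_{n-1}}h_i\ \prod_{i\in\Tc_n}\min\{1,u_n(\beta_i,\chi_i)+\eps_i\}\\
&\le\xi_n[u_n]+\sum_{|i|=n}\eps_i.
\end{align*}
Here we used $|\prod x_l-\prod y_l|\le\sum|x_l-y_l|$ for numbers in $[0,1]$. Since $\xi_0[u_0]=u_0(t,x)$, the result follows by induction.
\end{proof}

Iterating Lemma~\ref{lem:lower}, and applying Lemma~\ref{lem:upper} with $u_l=S^{n-l}w$, we obtain
\begin{equation}\label{eq:iter}
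\inf_\alpha\E\big[\xi_n[w]\big]=S^nw(t,x),\qquad w\in\{0,1\},
\end{equation}
and the infimum may be restricted to decentralized controls. In view of~\eqref{eq:trunc}, this implies
\begin{equation}\label{eq:gap}
0\le S^n1-S^n0\le\pi_n,\qquad\text{and}\qquad S^n0=1-\pi_n\ \text{ when }g=1,\ c=0.
\end{equation}

\subsection{Proof of Theorem~\ref{th:borel}}

Identity~\eqref{eq:branching} is a case of Proposition~\ref{prop:branch}. By~\eqref{eq:trunc} and~\eqref{eq:iter},
\[
v=\inf_\alpha\inf_n\E\big[\xi_n[1]\big]=\inf_nS^n1,
\]
whether $\alpha$ ranges over all controls or over decentralized ones. Decentralized controls make distinct families independent, so (i) follows.

Exchanging two infima in the same way gives $Sv=\inf_nS^{n+1}1=v$. Every solution $u$ satisfies $u=S^nu\le S^n1$, so $v$ is the largest one.

Now let $u\in\Uc$ satisfy $u\ge Su$. Apply Lemma~\ref{lem:upper} with $u_n=u$ for all $n$. Since $\xi_n[u]\ge\xi_n[0]\uparrow\xi_\circ$, we get $v_\circ\le u$. By Lemma~\ref{lem:lower} and monotonicity, $u=Sv_\circ$ satisfies $u\ge Su$. Hence $v_\circ\le Sv_\circ\le v_\circ$, which completes the proof of (ii).

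If explosion never occurs, then $\xi=\xi_\circ$, so that $v=v_\circ$ for all $(g,c)$. Conversely, for $g=1$ and $c=0$ we have $v=1$ and $v_\circ=1-\sup_\alpha\P(\Tc\text{ is infinite})$. This proves (iii). \qed

\section{Proofs of Theorem~\ref{th:hjb} and Corollary~\ref{cor:test}}\label{sec:hjb}

Assumption~\ref{hyp:cont} is in force in the first three subsections. Consider the Borel map
\[
\Theta:a\mapsto(b,\sigma,\gamma,c,p_0,p_1,\dots)(\cdot,a).
\]
It takes its values in a countable product of spaces of continuous functions. With the topology of locally uniform convergence, this product is separable and metrizable.

\subsection{Approximation procedure}

The next lemma uses the classical approximation by step controls (see~\cite[Ch.~3]{Ky} and~\cite{ET}), together with a coupling as in~\cite[Sec.~3.3]{Cl}.

\begin{lemma}\label{lem:setup}
The function $\bar v$ does not depend on the setup.
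\end{lemma}

\begin{proof}
Controls adapted to the noise are available in every setup. By Theorem~\ref{th:borel} and~\eqref{eq:trunc}, it is thus enough to prove that, for any control $\alpha$ in any setup,
\begin{equation}\label{eq:any}
\E\big[\xi_n[1]\big]\ge\prod_{i\in V}S^n1(t,x^i).
\end{equation}

Suppose first that $\alpha$ is a step control: it is constant on each interval $(s_k,s_{k+1}]$ of a deterministic grid, with an $\Fc_{s_k}$-measurable value. Using independent uniform variables, draw these values successively from their conditional laws given the previous values and the noise up to $s_k$. The later increments of the noise are independent of $\Fc_{s_k}$, so this reproduces the joint law of $(\alpha,\omega)$. By Picard iteration, this joint law determines the law of the population. Then~\eqref{eq:any} follows from Lemma~\ref{lem:sub}, Proposition~\ref{prop:branch} and~\eqref{eq:iter}.

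Let now $\alpha$ be arbitrary. Since $\Theta(A)$ is separable and the predictable rectangles generate the predictable $\sigma$-field, there are step controls $\alpha^\nu$ such that $\Theta(\alpha^{\nu,i})\to\Theta(\alpha^i)$ almost everywhere for $ds\otimes\P$, for each $i$. We compare the populations driven by $\alpha^\nu$ and $\alpha$ with the same noise.

Fix a label $i$. Assume that, with probability tending to one, $i$ is born in neither population or at the same time in both, and that its birthplaces then converge in probability. Gronwall's lemma shows that, on the event of a common birth, $X^{\nu,i}-X^i\to0$ uniformly in probability. On this event, let $\lambda^\nu_s$ be the Lebesgue measure of the set of $\zeta$ for which an atom $(s,\zeta)$ of $Q^i$ would have different effects in the two populations. The rates $\gamma$ and the endpoints of each $I_k$ converge in measure along the paths, and the $I_k$ exhaust $[0,\gamma)$. Hence $\lambda^\nu\to0$ in measure. Moreover, $\lambda^\nu$ is bounded as long as both paths stay in a given ball. By the compensation formula, the probability that such an atom occurs tends to zero.

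Therefore $(\tau_i,K_i)$ is the same in both populations with probability tending to one, and our assumption passes to the children of $i$. By induction, it holds for every label. The costs $h_i$ converge in probability, by the continuity of $g$ and the assumptions on $c$. As the first $n$ generations are finite, $\xi_n[1]$ converges in probability too. So~\eqref{eq:any} passes to the limit.
\end{proof}

\subsection{Comparison principle for a frozen equation}

For a continuous $w\in\Uc$, consider
\begin{equation}\label{eq:frozen}
\partial_tu+\inf_{a\in A}\big\{\Lc^au+f(x,a,w(t,x))-(\gamma+c)(x,a)\,u\big\}=0,\qquad u(T,\cdot)=g.
\end{equation}

\begin{lemma}\label{lem:frozen}
The function $Sw$ is a continuous solution of~\eqref{eq:frozen}. It lies above every subsolution and below every supersolution of this equation.
\end{lemma}

\begin{proof}
We use a classical result on controlled diffusions (\cite[Ch.~3]{Ky}, \cite{Li}, \cite[Chs.~IV--V]{FS}). Let $b,\sigma$ satisfy Assumption~\ref{hyp:pop}(i). Let $k(x,a)\ge0$ and $\varphi(s,x,a)$ be bounded, and continuous in $(s,x)$ uniformly in $a$. Let $g$ be bounded and continuous. Then the value function of the cost
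\begin{equation}\label{eq:classical}
\E\Big[\int_t^Te^{-\int_t^sk(X_r,\alpha_r)dr}\varphi(s,X_s,\alpha_s)\,ds+e^{-\int_t^Tk(X_r,\alpha_r)dr}g(X_T)\Big]
\end{equation}
does not depend on the filtered space carrying the Brownian motion. It is continuous, and it is a viscosity solution of $\partial_tu+\inf_a\{\Lc^au-ku+\varphi\}=0$ with terminal value $g$. These references also assume continuity in $a$. In our application this holds once $A$ is given the separable pseudometric induced by $\Theta$.

Suppose first that $\gamma$ and $c$ vanish for $x$ outside a ball. Given a control, the process
\[
\Lambda_s=\one_{\tau_\emptyset>s}\exp\Big(\int_t^s\gamma(X^\emptyset_r,\alpha^\emptyset_r)\,dr\Big)
\]
is a bounded martingale of finite variation. Hence $B^\emptyset$ remains a Brownian motion under $\Lambda_T\cdot\P$. By the compensation formula, the expectation in~\eqref{eq:S} equals~\eqref{eq:classical}, computed under $\Lambda_T\cdot\P$, with $k=\gamma+c$ and $\varphi(s,x,a)=f(x,a,w(s,x))$. It is therefore at least the classical value. If the control is adapted to $B^\emptyset$, then~\eqref{eq:classical} is the same under $\Lambda_T\cdot\P$ and under $\P$. So $Sw$ equals the classical value.

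In general, multiply $\gamma$ and $c$ by a continuous compactly supported cutoff equal to $1$ on $\{|x|\le R\}$. This changes $Sw(t,x)$ by at most
\[
\sup_\alpha\P\big(\sup_s|X^\emptyset_s|>R\big)\le C(1+|x|^2)/R^2.
\]
Letting $R\to\infty$, the first assertion follows from the stability of viscosity solutions.

For the second assertion, we argue as in~\cite[Sec.~5.1]{Cl}. Let $u_1$ be a subsolution and $u_2$ a supersolution. Put $\psi=e^{-\rho t}(1+|x|^2)$, with $\rho$ so large that $\partial_t\psi+\Lc^a\psi\le-\psi$ for all $a$. As $\gamma+c\ge0$, the function $u_2+\eps\psi$ satisfies the supersolution inequality with right-hand side $-\eps\psi$. If $u_1-u_2-\eps\psi$ is positive somewhere, its maximum points form a compact subset of $[0,T)\times\R^d$. Near this set, $b$ and $\sigma$ are Lipschitz and the other coefficients are bounded and uniformly continuous, uniformly in $a$. The Hamiltonian is nonincreasing in $u$. Doubling the variables and applying Ishii's lemma~\cite[Thm.~3.2 and Ex.~3.6]{CIL} gives $0\le-\eps\psi$ at a maximum point, which is absurd. Letting $\eps\to0$ yields $u_1\le u_2$.
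\end{proof}

\subsection{Proof of Theorem~\ref{th:hjb}}

The first assertion of (i) follows from Lemma~\ref{lem:setup} and Theorem~\ref{th:borel}. By Lemma~\ref{lem:frozen}, the functions $v_n=S^n1$ and $\uv_n=S^n0$ are continuous. So $v=\inf_nv_n$ is upper semicontinuous and $\uv=\sup_n\uv_n$ is lower semicontinuous.

Recall that $f$ is nondecreasing in $r$. Hence a subsolution $u$ of~\eqref{eq:hjb} with $u\le w$ is a subsolution of~\eqref{eq:frozen}, and so $u\le Sw$. Starting from $w=1$, we get $u\le v$. Arguing symmetrically for supersolutions, we obtain
\begin{equation}\label{eq:sandwich}
u\le v\ \text{ for every subsolution }u,\qquad u\ge\uv\ \text{ for every supersolution }u.
\end{equation}

Next we show that $v$ and $\uv$ are solutions. Both lie between $\uv_1$ and $v_1$, which are continuous and equal to $g$ at time $T$. This gives the terminal conditions for their envelopes. The upper and lower half-relaxed limits of $(v_n)$ are $v$ and $v_*$, and such limits preserve subsolutions and supersolutions respectively~\cite[Sec.~6]{CIL}.

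Since $v_{n+1}\le v_n$, each $v_{n+1}$ is a supersolution of~\eqref{eq:hjb}. Hence so is $v_*$. For $n\ge l$, the function $v_{n+1}$ is a subsolution of~\eqref{eq:frozen} with $w=v_l$. Hence so is $v$. Letting $l\to\infty$ in the inequality satisfied by a test function shows that $v$ is a subsolution of~\eqref{eq:hjb}. The argument for $\uv$ is symmetric. Together with~\eqref{eq:sandwich}, this proves (i).

If (a) holds, then $v=\uv$ by~\eqref{eq:gap}. So $v$ is continuous, and (b) and uniqueness follow from~\eqref{eq:sandwich}. Clearly (b) implies (c). Finally, for $g=1$ and $c=0$, the solution $\uv$ equals $1-\lim_n\pi_n$ by~\eqref{eq:gap}. Therefore (c) implies (a). \qed

\subsection{Proof of Corollary~\ref{cor:test}}

The function $\Phi$ is a supremum of nondecreasing concave functions vanishing at $0$. So $\Phi$ is nondecreasing and $\Phi(\delta)/\delta$ is nonincreasing.

(i) If the integral diverges, then $\Phi$ is finite and $\Phi(0+)=0$, so that $\Phi$ is continuous on $[0,1]$. By~\eqref{eq:gap} and~\eqref{eq:S},
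\[
\pi_{n+1}(t,x)=\sup_\alpha\E\Big[1-\big(1-\pi_n(\tau_\emptyset,X^\emptyset_{\tau_\emptyset})\big)^{K_\emptyset}\Big].
\]
Define $y_0=1$ and $y_{n+1}(t)=\min\{1,\int_t^T\Phi(y_n(s))\,ds\}$. The compensation formula gives $\pi_n(t,x)\le y_n(t)$ by induction. The sequence $(y_n)$ decreases to a function $y$ with $y(t)\le\int_t^T\Phi(y(s))\,ds$. Osgood's lemma gives $y=0$.

(ii) Here $\gamma$ is bounded, say by $\bar\gamma$. The function
\[
\Psi(\delta)=\sup_a\gamma(a)\Big(\sum_kp_k(a)\big(1-(1-\delta)^k\big)-\delta\Big)
\]
is continuous on $[0,1]$, with $\Psi(0)=0$ and $\Psi(1)\le0$. Convergence of the integral forces $\Phi(\delta)/\delta\to\infty$ as $\delta\to0$. Thus $\Psi\ge\Phi-\bar\gamma\delta\ge\Phi/2$ near $0$, and $1/\Psi$ is integrable there. Consequently $y'=\Psi(y)$, $y(0)=0$, has a solution with $0<y(s)\le1$ for all $s>0$.

For $g=1$ and $c=0$, both $1$ and $u(t,x)=1-y(T-t)$ are classical solutions of~\eqref{eq:hjb}. Lemma~\ref{lem:frozen} with $w=u$ shows that $u=Su$. By Theorem~\ref{th:borel}(iii), explosion occurs with positive probability under some control.

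(iii) Let $\gamma\le\bar\gamma$. The first particle survives with probability at least $e^{-\bar\gamma T}$. Hence, for $n\ge1$,
\[
S^n0\le S^n1\le r_0:=1-(1-\sup g)e^{-\bar\gamma T}<1.
\]
On $[0,r_0]$, the maps $f(x,a,\cdot)$ are Lipschitz with constant $C=\bar\gamma\sup_{k\ge1}kr_0^{k-1}$. The compensation formula and induction give
\[
S^{n+1}1(t,x)-S^{n+1}0(t,x)\le\frac{C^n(T-t)^n}{n!}.
\]
Every solution of the Bellman equation lies between $S^n0$ and $S^n1$. Under Assumption~\ref{hyp:cont}, so does every solution of~\eqref{eq:hjb}, by~\eqref{eq:sandwich}. \qed

\section{Proof of Proposition~\ref{prop:ex}}\label{sec:ex}

In the three examples $c=0$, there is no explosion, and $o$ denotes the origin of $\R^d$.

\subsection{Costs larger than one}

We construct a model in which a particle can reach a zero cost only by taking a risk of infinite expected cost. Two particles can take this risk in turn, each protecting the other.

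Let $T=3$, $m=1$ and $A=\{0,1\}\times\{-1,0,1\}$. Write $x=(\theta,q,r,y,z)\in\R^5$. Put $Z=\{0\}\cup\{2^{-n}:n\ge1\}$ and
\[
\Sigma(x)=\min\big\{1,\ \mathrm{dist}(\theta,Z)+(|q|-|\theta|)^+\big\}.
\]
Under the action $(a_1,a_2)$, a particle moves according to
\[
d\theta=a_1\,ds,\quad dq=a_2\,ds,\quad dr=|a_2|\,ds,\quad dy=\Sigma\,dB,\quad dz=2\min\{(|y|-1)^+,1\}\,ds.
\]
Let $\gamma=\min\{(z-1)^+,1\}$ and $p_0=0$, and let $p_k$ be proportional to $k^{-3}$ for $k\ge1$. Finally, set
\[
g(x)=\max\big\{\min\{1,(2-r)^+\},\ (1+\eps)\min\{z^+,1\}\big\}.
\]
All these functions are bounded and Lipschitz. We prove that
\[
v(0,o)=1,\qquad \bar v\big(0,\delta_{(0,o)}+\delta_{(1,o)}\big)=0.
\]

\textsl{One particle.} The action $(0,0)$ has cost $1$. Consider any control, and write $\Sigma_s=\Sigma(X^\emptyset_s)$.

Suppose that, almost surely, $\Sigma_s=0$ for all $s<2$. The continuous path $\theta$ then stays in $Z$ on $[0,2]$, so it vanishes there. Hence $q$ vanishes too, and so do $r$, $y$ and $z$. Every particle alive at time $3$ therefore has $r\le1$ and $g\ge1$. The cost is at least $1$.

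Otherwise, since $s\mapsto\Sigma_s$ is $3$-Lipschitz, there are $\delta>0$, an interval $[s_0,s_1]\subset[0,2)$ with $s_0<s_1$, and an event of $\Fc_{s_0}$ of positive probability on which $\Sigma\ge\delta$ throughout this interval. The martingale $y$ is a time-changed Brownian motion, so $|y|$ reaches $4$ before time $2$ with positive probability. As $\Sigma\le1$, Doob's inequality shows that $|y|$ then stays at least $2$ for one unit of time, with conditional probability at least $3/4$. In that case $z$ reaches $2$ before time $3$.

Thus $\int_0^T\gamma(X^\emptyset_s)\,ds>0$ with positive probability, and the compensation formula gives $\P(\tau_\emptyset\le T)>0$. At the branching time, $z>1$. Since $z$ is nondecreasing and $p_0=0$, at least $K_\emptyset$ particles are alive at time $T$, and all of them have $g=1+\eps$. Therefore
\[
\E[\xi]\ge\P(\tau_\emptyset\le T)\sum_kp_k(1+\eps)^k=\infty.
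\]
This proves $v(0,o)=1$.

\textsl{Two particles.} Start with $a_2=0$ for both. For each $n\ge1$, give $a_1=1$ to particle $0$ during the first half of $(2^{-n},2^{-n+1}]$ and to particle $1$ during the second half. Use $a_1=0$ otherwise. During this interval, the two particles move one after the other from $\theta=2^{-n-1}$ to $\theta=2^{-n}$. At each time in $(0,1]$, at least one of them thus has $\theta\in Z\setminus\{0\}$.

Follow this schedule until the first time $\vartheta$ at which one particle has $|y|=1$, or until $\vartheta=1$ if this does not happen earlier. By continuity, $\vartheta>0$. No branching occurs before $\vartheta$. At time $\vartheta$, select a particle with $\theta\in Z\setminus\{0\}$. It has $q=z=0$ and $|y|\le1$. From then on, give it $a_1=0$, and let $a_2$ alternate between $1$ and $-1$ on successive intervals of length $\theta$.

For this particle $0\le q\le\theta$, so $\Sigma=0$, $y$ is constant and $z=0$. It never branches and ends with $r\ge2$, where $g=0$. The population is finite, so $\xi=0$ almost surely. This proves (i).

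\subsection{Costs of both signs}

Take $d=T=1$, $A=\{0,1\}$, $b(x,a)=a$ and $\sigma=\gamma=0$. Let $g$ be Lipschitz with values in $[-\eps,1]$, with $g(0)=1$ and $g(1)=-\eps$. Then $v(0,o)=-\eps$. Two particles starting from $o$ achieve the cost $g(0)g(1)=-\eps<\eps^2$ by using different actions. This proves (ii).

\subsection{Larger filtrations}

This example rests on the fact that Tanaka's equation has weak solutions but no strong one. Take $A=\{-1,1\}$, $\gamma=0$, $x=(y,z)\in\R^2$ and
\[
dy=a\,dB,\qquad dz=\min\{|y|-ay,1\}\,ds,\qquad g=\one_{z>0}.
\]
Let $W$ be a Brownian motion and put $B^\emptyset=\int\sgn(W)\,dW$, with $\sgn(0)=1$. Take the other components of the noise independent of $W$, and let $\F$ be generated by them and by $W$. The control $\alpha^\emptyset=\sgn(W)$ gives $y=W$ and $z=0$. Hence $v(0,o)=0$. We show that $\bar v(0,\delta_{(0,o)})=1$, which contradicts~\eqref{eq:branching}.

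Conditioning on $W$ and on all the noises other than $B=B^0$, we may assume that the control of particle $0$ is a predictable functional $\mathsf a(s,B)$. Let $\vartheta=\inf\{s:z_s>0\}\wedge T$. The process $y$ is a Brownian motion, and so is $\tilde B=\int\sgn(y)\,dy$. By Tanaka's formula, $\tilde B$ is a function of the path $|y|$. On $[0,\vartheta]$ we have $\mathsf a=\sgn(y)$ almost everywhere, so $\tilde B=B$ there.

Let $(\tilde y,\tilde z,\tilde\vartheta)$ be obtained by replacing $B$ with $\tilde B$, both in the dynamics and in the control. By the locality of stochastic integrals, $(\tilde y,\tilde z)=(y,z)$ on $[0,\vartheta]$, and so $\tilde\vartheta\ge\vartheta$. These two times have the same law, so they are almost surely equal. Consequently, $y_s\one_{s<\vartheta}$ and $\one_{s<\vartheta}$ are functions of the path $|y|$. By symmetry, the conditional mean of $y_s$ given this path is zero. Thus $y_s\one_{s<\vartheta}=0$ almost surely, for every $s>0$. This forces $\vartheta=0$. Hence $z_T>0$ almost surely and the cost is $1$, which proves (iii). \qed

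\begin{thebibliography}{99}\small
\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.
\bibitem{Cl} J. Claisse. Optimal control of branching diffusion processes: a finite horizon problem. \emph{Ann. Appl. Probab.} 28 (2018), 1--34. Numbering refers to arXiv:1511.06809.
\bibitem{CTT} J. Claisse, D. Talay and X. Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.} 54 (2016), 1017--1029.
\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{EQ} N. El Karoui and M.-C. Quenez. Dynamic programming and pricing of contingent claims in an incomplete market. \emph{SIAM J. Control Optim.} 33 (1995), 29--66.
\bibitem{ET} N. El Karoui and X. Tan. Capacities, measurable selection and dynamic programming. Part II: Application in stochastic control problems. arXiv:1310.3364.
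\bibitem{ESY} K. Etessami, A. Stewart and M. Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. \emph{Math. Oper. Res.} 45 (2020), 34--62.
\bibitem{FS} W.~H. Fleming and H.~M. Soner. \emph{Controlled Markov Processes and Viscosity Solutions}. 2nd ed., Springer, 2006.
\bibitem{Ha} T.~E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\bibitem{INW} N. Ikeda, M. Nagasawa and S. Watanabe. Branching Markov processes I--III. \emph{J. Math. Kyoto Univ.} 8 (1968), 233--278 and 365--410; 9 (1969), 95--160.
\bibitem{JS} J. Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. 2nd ed., Springer, 2003.
\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}. 2nd ed., Springer, 2002.
\bibitem{KO} I. Kharroubi and A. Ocello. Optimal stopping of branching diffusion processes. arXiv:2401.12811.
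\bibitem{Kr} D.~O. Kramkov. Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. \emph{Probab. Theory Related Fields} 105 (1996), 459--479.
\bibitem{Ky} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{Li} P.-L. Lions. Optimal control of diffusion processes and Hamilton-Jacobi-Bellman equations, I and II. \emph{Comm. Partial Differential Equations} 8 (1983), 1101--1174 and 1229--1276.
\bibitem{Ni} M. Nisio. Stochastic control related to branching diffusion processes. \emph{J. Math. Kyoto Univ.} 25 (1985), 549--575.
\bibitem{O1} A. Ocello. Controlled interacting branching diffusion processes: relaxed formulation in the mean-field regime. arXiv:2304.07064.
\bibitem{O2} A. Ocello. Controlled interacting branching diffusion processes: a viscosity approach. arXiv:2601.11294.
\bibitem{Pl} S.~R. Pliska. Optimization of multitype branching processes. \emph{Management Sci.} 23 (1976), 117--124.
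\bibitem{Sa} T.~H. Savits. The explosion problem for branching Markov process. \emph{Osaka J. Math.} 6 (1969), 375--395.
\bibitem{Sk} A.~V. Skorohod. Branching diffusion processes. \emph{Theory Probab. Appl.} 9 (1964), 445--449.
\bibitem{St} R.~E. Strauch. Negative dynamic programming. \emph{Ann. Math. Statist.} 37 (1966), 871--890.
\bibitem{SY} C. Stricker and M. Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 109--133.
\bibitem{Us} S. \"Ust\"unel. Construction of branching diffusion processes and their optimal stochastic control. \emph{Appl. Math. Optim.} 7 (1981), 11--33.
\end{thebibliography}

\end{document}
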